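\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
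\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}

\title{Clustering and approach to equilibrium for free Bose fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a free Bose field on $\R^d$ or $\Z^d$ with a nonlinear dispersion relation, started from a translation-invariant state of finite density. It has been argued that cluster decomposition alone makes such a field relax to a quasi-free generalized Gibbs state. We show that this is false: the massless field in three dimensions has a stationary state which obeys Planck's law, has finite correlation functions and clusters to all orders, but is not quasi-free. We also show that the claim becomes true for uniform clustering. Every factor state is asymptotically quasi-free, with no assumption on the rate of decay of correlations and no moment beyond the second. For a general state and a non-resonant dispersion relation, the only obstruction lies in the centre of the representation. We finally prove that the ideal Bose gas has extremal stationary states without condensate which are not generalized Gibbs states.
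\end{abstract}

\maketitle

\section{Introduction}

A free quantum field conserves the occupation number of every momentum, so it cannot thermalize. It is expected to forget everything else. After a long time, its local observables should be described by the quasi-free (Gaussian) state with the same momentum distribution as the initial state. This limit is called a generalized Gibbs state \cite{RDYO}, and the disappearance of the higher truncated correlations is called Gaussification. The problem is to decide for which initial states it takes place.

We first recall what is known.

The subject goes back to Lanford and Robinson \cite{LR}. They proved convergence for translation-invariant Fermi states with square integrable truncated correlation functions, and gave an extension to Bose systems. The fermionic theorem was generalized in \cite{Suk}, and quantitative lattice versions under exponential clustering were obtained in \cite{GKFGE,GEF}. For classical harmonic crystals, convergence to a Gaussian measure was proved in \cite{DKS} under mixing conditions with a prescribed rate.

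For lattice bosons, Gaussification of product states was established in \cite{CDEO}. Cramer and Eisert \cite{CE} then treated correlated states of a chain with nearest-neighbour hopping. They do not need translation invariance, and they obtain error bounds. In exchange, they require the two-point function to decay like $r^{-2-\epsilon}$, a summable bound on the four-point function, and decay like $r^{-1/2-\epsilon}$ for the correlations of Weyl operators. A non-rigorous treatment of general quadratic Hamiltonians appears in \cite{MS}, under the assumption that all truncated correlations decay like $r^{-d-\epsilon}$.

Sotiriadis and Calabrese \cite{SC} argued that no rate is needed, and that relaxation follows from the cluster decomposition property itself. Their computations concern one-dimensional models. The argument was extended to higher dimensions, including massless fields, in \cite{SM}. Some dispersion is certainly necessary, since a field with a linear dispersion relation is simply transported. For dispersive dynamics, we know of neither a proof of this principle nor a counterexample. The question matters for quenches from critical or superfluid states, whose correlations are not summable.

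In this paper we show that the answer depends on the meaning given to clustering. Suppose that the correlation between a fixed local observable and a distant one tends to zero \emph{uniformly} in the distant observable. This is the factor property, by which pure phases are usually defined. We prove that it implies Gaussification, however slow the decay. If the uniformity is dropped, the principle is false, even when all correlation functions exist and cluster to all orders. Our counterexample is a stationary state of the massless field on $\R^3$. A third theorem explains the gap between these two results. For an arbitrary translation-invariant state, the field splits into a classical part, which lives in the centre of the representation, and a remainder, which becomes Gaussian conditionally on the centre.

The positive results use the differential equation for the characteristic function, as in the method of Stein and Tikhomirov \cite{St,Tik}. The mixing estimates on which that method usually rests are replaced by a commutator computation. The averaged operators which appear there are of Haag--Ruelle type; see \cite{NRT} for their use in thermal states.

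The counterexamples come from theta series and the Weil representation \cite{Weil}. It is known that theta sums have non-Gaussian limit laws \cite{Mar,CM,GMO}, and our example for the ideal Bose gas is built from the limiting object of these papers. It is a wave analogue of Kallenberg's lattice example for free classical particles \cite{Kal}. For the massless field we combine the oscillator model of massless particles \cite{MaT} with theta series on compact quotients of unitary groups, as in \cite{Kaz} and \cite[Chapter VIII]{BW}.

The theorems are stated in Section~\ref{sec:results}. In Section~\ref{sec:centre} we prove a lemma on asymptotically central sequences and apply it to the two-point function. The relaxation theorems are proved in Section~\ref{sec:proof}, and the counterexamples are constructed in Section~\ref{sec:theta}. Two standard facts are placed in Appendix~\ref{app}.

Our method gives no rate of convergence, and it needs translation invariance. We also leave open whether a counterexample which clusters in space exists for massive fields or on a lattice.

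\section{Presentation of the results}\label{sec:results}

\subsection{Background on Bose fields}

Let $\X$ be $\R^d$ or $\Z^d$, with Lebesgue or counting measure. We write $\hat f(k)=\int e^{-\ii k\cdot x}f(x)\dd x$, and normalize $\mathrm{d}k$ on the dual group $\widehat\X$ so that $\|\hat f\|_2=\|f\|_2$. Scalar products are linear in the second variable.

Fix an open set $\cO=-\cO$ in $\widehat\X$ whose complement has measure zero, and a \emph{dispersion relation} $E\in C^\infty(\cO;\R)$. The test functions form the space
\[
\cD=\{f:\X\to\C \;:\; \hat f\in C_c^\infty(\cO)\}.
\]
The letter $K$ denotes a compact subset of $\cO$ with $K=-K$, and $\cD_K$ is the space of $f\in\cD$ with $\hat f$ supported in $K$, normed by $\|\hat f\|_\infty$. Space and time translations act by $T_xf=f(\cdot-x)$ and $\widehat{U_tf}=e^{\ii tE}\hat f$.

Let $\sigma(f,g)=\Im\langle f,g\rangle$. The Weyl algebra is generated by unitaries $W(f)$, $f\in\cD$, with
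\[
W(f)W(g)=e^{-\ii\sigma(f,g)/2}\,W(f+g).
\]
See \cite[Section 5.2]{BR}. A state $\omega$ evolves by $\omega_t(W(f))=\omega(W(U_tf))$. It is \emph{stationary} if $\omega_t=\omega$ for all $t$, and \emph{homogeneous} if it is invariant under all $T_x$. It has \emph{finite density} if for every $K$,
\begin{equation}\label{e:fin}
1-\Re\omega(W(f))\le C_K\|\hat f\|_\infty^2\qquad (f\in\cD_K).
\end{equation}
On the lattice, with $\cO=\widehat\X$, this amounts to a finite mean number of particles per site.

We always work in the GNS representation of $\omega$, with Hilbert space $\cH$ and cyclic vector $\xi$. Under \eqref{e:fin} we have $W(sf)=e^{\ii s\Phi(f)}$ for a self-adjoint field operator $\Phi(f)$, and $\|\Phi(f)\xi\|^2\le 2C_K\|\hat f\|_\infty^2$. We say that $\omega$ has \emph{momentum distribution} $\varrho\in L^1_{\mathrm{loc}}(\cO)$ if
\[
\tfrac12\|\Phi(f)\xi\|^2+\tfrac12\|\Phi(\ii f)\xi\|^2=\int\big(\tfrac12+\varrho\big)|\hat f|^2\dd k .
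\]
A state is \emph{quasi-free} if $\omega(W(f))=e^{\ii\ell(f)-q(f)/2}$, with $\ell$ real-linear and $q$ a real quadratic form. The \emph{generalized Gibbs state} with momentum distribution $\varrho\ge0$ is the quasi-free state
\[
\gamma_\varrho(W(f))=\exp\Big(-\frac12\int\big(\tfrac12+\varrho\big)|\hat f|^2\dd k\Big).
\]

\subsection{Clustering and the centre}\label{sec:defcentre}

Let $\omega$ be homogeneous and of finite density. Define unitaries $V_x$ by $V_xW(f)\xi=W(T_xf)\xi$, and put $\tau_x(A)=V_xAV_{-x}$. We say that $\omega$ \emph{clusters to all orders} if
\begin{equation}\label{e:cluster}
\omega\big(\tau_{x_1}(A_1)\cdots\tau_{x_r}(A_r)\big)\longrightarrow\omega(A_1)\cdots\omega(A_r)\qquad\text{as }\min_{i\ne j}|x_i-x_j|\to\infty,
\end{equation}
for every $r$ and all Weyl operators $A_1,\dots,A_r$.

Let $\cM$ be the von Neumann algebra generated by the $W(f)$, and let $\cZ=\cM\cap\cM'$ be its centre. Then $\omega$ is a \emph{factor state} if $\cZ=\C$. Pure states and extremal KMS states are factor states \cite[Theorem 5.3.30]{BR}. For a locally normal state, the factor property is equivalent to uniform clustering \cite[Theorem 2.6.10]{BR}: for every local $A$,
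\[
\lim_{R\to\infty}\ \sup_B|\omega(AB)-\omega(A)\omega(B)|=0,
\]
where $B$ runs over the observables of norm one located outside the ball of radius $R$.

In general, $\xi$ is separating for $\cZ$. We may therefore identify $\cZ$ with $L^\infty(\Sigma,\PP)$ for some probability space, the state $\omega$ on $\cZ$ with the expectation $\E$, and $\overline{\cZ\xi}$ with $L^2(\Sigma,\PP)$. Let $P$ be the orthogonal projection onto $\overline{\cZ\xi}$, and split the field as
\[
\Phi(f)\xi=c(f)+\Psi(f),\qquad c(f)=P\,\Phi(f)\xi .
\]
The random variable $c(f)$ is real, because $\langle Z\xi,\Phi(f)\xi\rangle$ is real for self-adjoint $Z\in\cZ$. We call $c$ the \emph{classical part} of the field.

Let $\cZ_0$ be the algebra of translation-invariant elements of $\cZ$. The \emph{residual variance} is the translation-invariant, integrable random variable $Q(f)\ge0$ defined by
\begin{equation}\label{e:defQ}
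\E[Q(f)Y]=\langle\Psi(f),Y\Psi(f)\rangle\qquad(Y\in\cZ_0).
\end{equation}
We put $\bar Q(f)=\frac12(Q(f)+Q(\ii f))$. In a factor state, $c(f)$ and $Q(f)$ are numbers, namely the mean and the variance of $\Phi(f)$.

\subsection{Statement of the theorems}

We use two assumptions on the dispersion relation.

\medskip

\textbf{(DISP)} The Hessian of $E$ is a non-zero matrix almost everywhere.

\medskip

\textbf{(NR)} The function $k\mapsto E(p-k)+E(k)$ for every $p$, and the function $k\mapsto E(p+k)-E(k)$ for every $p\ne0$, have non-zero gradient almost everywhere.

\medskip

Both hold for the ideal gas $E=|k|^2$, for the massive field $E=\sqrt{m^2+|k|^2}$, and for the massless field $E=|k|$ with $d\ge2$ and $\cO=\R^d\setminus\{0\}$. Nearest-neighbour hopping, $E=-\sum_i\cos k_i$, violates \textbf{(NR)} at $p=(\pi,\dots,\pi)$. It satisfies all the assumptions on $E$ in our first theorem.

\begin{thm}\label{thm:factor}
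Assume \emph{\textbf{(DISP)}}, and let $\omega$ be a homogeneous factor state of finite density. Let $\omega_t^{\mathrm{qf}}$ be the quasi-free state with the same one-point and two-point functions as $\omega_t$. Then for every $f\in\cD$,
\[
\lim_{|t|\to\infty}\big|\omega_t(W(f))-\omega_t^{\mathrm{qf}}(W(f))\big|=0 .
\]
Suppose also that the field has mean zero, and that $E(k)+E(-k)$ has non-zero gradient almost everywhere. Then $\omega$ has a momentum distribution $\varrho\in L^1_{\mathrm{loc}}(\cO)$, and
\[
\lim_{|t|\to\infty}\omega_t(W(f))=\gamma_\varrho(W(f)).
\]
\end{thm}

The next theorem makes no clustering assumption.

\begin{thm}\label{thm:general}
Assume \emph{\textbf{(DISP)}} and \emph{\textbf{(NR)}}, and let $\omega$ be any homogeneous state of finite density. Then for every $f\in\cD$,
\[
\lim_{|t|\to\infty}\Big|\omega_t(W(f))-\E\big[e^{\ii c(U_tf)-\bar Q(f)/2}\big]\Big|=0 .
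\]
\end{thm}

\subsubsection*{Stationary states which are not quasi-free}

The classical part need not become Gaussian, and clustering does not force it to.

\begin{thm}\label{thm:massless}
Let $\X=\R^3$, $\cO=\R^3\setminus\{0\}$ and $E=|k|$. Let $\varrho$ be continuous and positive on $\cO$, for instance $\varrho=(e^{\beta|k|}-1)^{-1}$. There is a homogeneous stationary state $\omega$ of finite density such that:
\begin{enumerate}[\rm (i)]
\item $\omega$ has mean zero and the same two-point function as $\gamma_\varrho$;
\item all correlation functions of $\omega$ are finite;
\item $\omega$ clusters to all orders, and \eqref{e:cluster} also holds when the $A_i$ are polynomials in the fields;
\item $\omega$ is not quasi-free.
\end{enumerate}
In particular, $\omega_t$ does not converge to a generalized Gibbs state.
\end{thm}

\begin{thm}\label{thm:gas}
Let $\X=\cO=\R^d$, $d\ge1$, and $E=|k|^2$. For every continuous positive $\varrho$, there is a homogeneous stationary state with momentum distribution $\varrho$ which is extremal among stationary states and is not quasi-free.
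\end{thm}

\subsection{Consequences}

Pointwise convergence of the characteristic functions of density matrices, to that of a density matrix, implies convergence in trace norm \cite{CH,Dav}. On the lattice with $\cO=\widehat\X$, the second part of Theorem~\ref{thm:factor} thus says that the reduced density matrix of every finite region converges to that of $\gamma_\varrho$. No time average is taken.

If $\omega$ clusters, then $\cZ_0=\C$, so $\bar Q(f)$ is deterministic. Under the assumptions of Theorem~\ref{thm:general} we then have an exact criterion: $\omega_t$ converges to a quasi-free state if and only if $c(U_tf)$ converges in law to a (possibly degenerate) Gaussian variable for every $f$.

Theorem~\ref{thm:general} also reduces the description of stationary states to a classical problem.

\begin{cor}\label{cor:stat}
Assume \emph{\textbf{(DISP)}} and \emph{\textbf{(NR)}}. Every homogeneous stationary state of finite density satisfies
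\[
\omega(W(f))=\E\big[e^{\ii c(f)-\bar Q(f)/2}\big],
\]
and the law of $c$ is invariant under $T_x$ and $U_t$. If $\omega$ is extremal among homogeneous stationary states, then $\omega(W(f))=\gamma_\varrho(W(f))\,\E[e^{\ii c(f)}]$ for some $\varrho$.
\end{cor}

We will see that $\bar Q(f)\ge\frac12\|f\|_2^2$. Hence, on any finite set of modes, every such state is a mixture of coherent states.

\begin{rem}
The ergodic hypothesis for the ideal gas would say that every homogeneous stationary state is a mixture of generalized Gibbs states, possibly displaced by condensates in plane waves. In an extremal state a condensate produces an atom in momentum space. The state of Theorem~\ref{thm:gas} has no atom, so the hypothesis fails. By Theorem~\ref{thm:factor}, it holds for factor states of mean zero.
\end{rem}

\section{The centre and the two-point function}\label{sec:centre}

In this section and the next, $\omega$ is homogeneous and of finite density. We collect some identities in \S~\ref{sec:identities}, prove the lemma through which the centre enters in \S~\ref{sec:asymp}, and study $Q$ in \S~\ref{sec:residual}.

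\subsection{Translations and averages}\label{sec:identities}

Put $\beta_g(A)=W(g)AW(g)^*$. The Weyl relations give
\begin{equation}\label{e:beta}
\beta_g(W(f))=e^{-\ii\sigma(g,f)}W(f),\qquad\beta_g(\Phi(f))=\Phi(f)-\sigma(g,f).
\end{equation}
By \eqref{e:fin} and \eqref{e:beta}, the map $f\mapsto W(f)$ is strongly continuous on $\cD_K$, and so $x\mapsto V_x$ is strongly continuous. Writing $V_{-x}=e^{-\ii x\cdot\sfp}$ by the spectral theorem, we have for $h\in L^1(\X)$,
\begin{equation}\label{e:spectral}
\int h(x)V_{-x}\dd x=\hat h(\sfp),\qquad\|\hat h(\sfp)\|\le\|\hat h\|_\infty .
\end{equation}
Let $P_0=\mathbf 1_{\{0\}}(\sfp)$ be the projection onto invariant vectors.

Differentiating the Weyl relations shows that $f\mapsto\Phi(f)\xi$ is real-linear. The projection $P$ commutes with $\cZ$ and with every $V_x$. Hence $\Psi$ is real-linear and bounded on $\cD_K$, and $V_x\Psi(f)=\Psi(T_xf)$.

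Given $K$, fix a real-valued $\chi\in\cD$ with $\hat\chi=1$ on $K$, and put $\chi_1=\chi$, $\chi_2=\ii\chi$. If $f\in\cD_K$ has real and imaginary parts $f^1,f^2$, then $f=\sum_j\int f^j(x)T_x\chi_j\dd x$. Therefore, for every $\eta\in\cH$,
\begin{equation}\label{e:pull}
\langle\Psi(f),\eta\rangle=\sum_{j=1}^2\Big\langle\Psi(\chi_j),\int f^j(x)V_{-x}\eta\dd x\Big\rangle .
\end{equation}
Take $\eta=Y\Psi(f)$ with $Y\in\cZ_0$. This gives
\begin{equation}\label{e:pullQ}
\E[Q(f)Y]=\sum_{j=1}^2\big\langle\Psi(\chi_j),Y\Psi(e^j[f])\big\rangle,\qquad e^j[f]=\int f^j(x)\,T_{-x}f\dd x .
\end{equation}
The functions $e^j[f]$ belong to $\cD_K$, and
\begin{equation}\label{e:ej}
\widehat{e^1[f]}(k)=\tfrac12\big(|\hat f(k)|^2+\hat f(k)\hat f(-k)\big),\qquad
\widehat{e^2[f]}(k)=\tfrac\ii2\big(|\hat f(k)|^2-\hat f(k)\hat f(-k)\big).
\end{equation}

\begin{lem}\label{lem:mean}
Let $X=ZW(f)$ with $Z\in\cZ$. There is a unique $\langle X\rangle\in\cZ_0$ with $\langle X\rangle\xi=P_0X\xi$, and $\|\langle X\rangle\|\le\|X\|$.
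\end{lem}
\begin{proof}
Let $\langle X\rangle$ be a weak cluster point of the averages of $\tau_x(X)$ over large cubes. We have $\|\beta_g(\tau_xX)-\tau_xX\|\le\|X\|\,|\sigma(g,T_xf)|$, which tends to $0$ as $|x|\to\infty$. So $\langle X\rangle\in\cZ$. The mean ergodic theorem gives $\langle X\rangle\xi=P_0X\xi$. Since $\xi$ is separating for $\cZ$, this identity implies both uniqueness and translation invariance.
\end{proof}

\subsection{Asymptotically central sequences}\label{sec:asymp}

If a bounded sequence in $\cM$ asymptotically commutes with every $W(g)$, its weak cluster points are central. We need a version of this fact for sequences which are bounded only on the vector $\xi$.

\begin{lem}\label{lem:central}
Let $B_n\in\cM$, $Y_n\in\cZ$ and $e_n\in\cD_K$ be such that $\|B_n\xi\|$, $\|B_n^*\xi\|$, $\|Y_n\|$ and $\|\hat e_n\|_\infty$ are bounded. Assume that for every $g\in\cD$,
\[
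D_n(g):=\beta_g(B_n)-B_n-\sigma(g,e_n)Y_n\longrightarrow0
\]
in the weak operator topology. Then $(1-P)B_n\xi+Y_n\Psi(e_n)\to0$ weakly in $\cH$.
\end{lem}
\begin{proof}
Let $\cE$ be the span of the vectors $AW(g)\xi$, with $A\in\cM'$ and $g\in\cD$. It is dense, and invariant under $\cM'$ and under every $W(g)$. The fields are affiliated with $\cM$, so by \eqref{e:beta} their domains contain $\cE$. The operators
\[
C_n=B_n+Y_n\Phi(e_n),\qquad C_n^\dagger=B_n^*+Y_n^*\Phi(e_n)
\]
are adjoint to each other on $\cE$ and commute with $\cM'$. By \eqref{e:beta}, we have on $\cE$,
\begin{equation}\label{e:Cn}
C_nW(g)=W(g)\big(C_n+D_n(-g)\big),\qquad C_n^\dagger W(g)=W(g)\big(C_n^\dagger+D_n(-g)^*\big).
\end{equation}

We must show that $(1-P)C_n\xi\to0$ weakly. The vectors $C_n\xi$ and $C_n^\dagger\xi$ are bounded, so it suffices to consider a subsequence along which both converge weakly. By \eqref{e:Cn}, the weak limits $C\psi=\lim C_n\psi$ and $C^\dagger\psi=\lim C_n^\dagger\psi$ then exist for all $\psi\in\cE$. The operator $C$ is closable, since its adjoint extends $C^\dagger$. It commutes on $\cE$ with $\cM'$ and with every $W(g)$.

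Consider the bounded operators $R$ such that $R\oplus R$ preserves the closure of the graph of $C$. They form a weakly closed algebra, which contains $\cM'$ and all the $W(g)$. It therefore contains $(\cM\cup\cM')''=\cZ'$, and in particular $P$. So $(P\xi,PC\xi)=(\xi,PC\xi)$ lies in the graph of the closure of $C$. This means that $PC\xi=C\xi$.
\end{proof}

Taking $B_n=0$, we obtain the following continuity property. If $(Y_n)$ is bounded in $\cZ$ and $(e_n)$ is bounded in $\cD_K$, then
\begin{equation}\label{e:RL}
e_n\to0\text{ weakly in }L^2(\X)\quad\Longrightarrow\quad Y_n\Psi(e_n)\to0\text{ weakly in }\cH .
\end{equation}

\subsection{The residual variance}\label{sec:residual}

\begin{lem}\label{lem:Q}
Let $f\in\cD$.
\begin{enumerate}[\rm (i)]
\item $\bar Q(f)$ depends only on $|\hat f|$, and $\bar Q(f)\ge\frac12\|f\|_2^2$ almost surely.
\item There is a function $0\le\varrho\in L^1_{\mathrm{loc}}(\cO)$, independent of $f$, with $\E[\bar Q(f)]=\int(\frac12+\varrho)|\hat f|^2\dd k$.
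\item If $E(k)+E(-k)$ has non-zero gradient almost everywhere, then $Q(U_tf)\to\bar Q(f)$ in $L^1(\PP)$ as $|t|\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Replacing $f$ by $\ii f$ changes the sign of $\hat f(k)\hat f(-k)$. By \eqref{e:pullQ} and \eqref{e:ej}, we get for $Y\in\cZ_0$,
\begin{equation}\label{e:Qbar}
\E[\bar Q(f)Y]=\langle\Psi(\chi_1),Y\Psi(b)\rangle+\langle\Psi(\chi_2),Y\Psi(\ii b)\rangle,\qquad\hat b=\tfrac12|\hat f|^2 .
\end{equation}
This proves the first claim. Now let $Y\in\cZ_0$ be a projection. The commutation relations give $2\Im\langle Y\Phi(f)\xi,Y\Phi(\ii f)\xi\rangle=\|f\|_2^2\,\E[Y]$. Since $c$ is real, we may replace $\Phi(\cdot)\xi$ by $\Psi(\cdot)$ here. By Cauchy--Schwarz, $\E[Y(Q(f)+Q(\ii f))]\ge\|f\|_2^2\,\E[Y]$, which is the second claim.

(ii) For $Y=1$, the real part of the right-hand side of \eqref{e:Qbar} is a linear functional of the real function $\hat b$, bounded for the supremum norm. So $\E[\bar Q(f)]=\int|\hat f|^2\dd\mu$ for a real measure $\mu$ on $K$. This formula determines $\mu$ on the interior of $K$. As $K$ varies we obtain a Radon measure $\mu$ on $\cO$, and $\mu\ge\frac12\,\mathrm{d}k$ by (i).

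Let $N\subset\cO$ be a compact null set. Choose $f_n$ with $0\le\hat f_n\le1$, $\hat f_n=1$ on $N$, and supports shrinking to $N$. By \eqref{e:Qbar} and \eqref{e:RL}, $\mu(N)\le\E[\bar Q(f_n)]\to0$. Hence $\mu$ is absolutely continuous.

(iii) Let $\hat a_t(k)=\frac12e^{\ii t(E(k)+E(-k))}\hat f(k)\hat f(-k)$, and let $Y_t\in\cZ_0$ be the sign of $Q(U_tf)-\bar Q(f)$. By \eqref{e:pullQ}, \eqref{e:ej} and \eqref{e:Qbar},
\[
\E\,|Q(U_tf)-\bar Q(f)|=\langle\Psi(\chi_1),Y_t\Psi(a_t)\rangle-\langle\Psi(\chi_2),Y_t\Psi(\ii a_t)\rangle .
\]
By Lemma~\ref{lem:osc}, $a_t\to0$ weakly in $L^2$. We conclude with \eqref{e:RL}.
\end{proof}

\section{Proof of the relaxation theorems}\label{sec:proof}

Fix $f\in\cD_K$ and times $|t_n|\to\infty$, and put $f_n=U_{t_n}f$. By \textbf{(DISP)} and Lemma~\ref{lem:osc},
\begin{equation}\label{e:disperse}
\|\hat f_n\|_\infty=\|\hat f\|_\infty,\qquad\|f_n\|_2=\|f\|_2,\qquad\|f_n\|_\infty\to0 .
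\end{equation}
We treat Theorems~\ref{thm:factor} and~\ref{thm:general} together, so we assume either that $\omega$ is a factor state or that \textbf{(NR)} holds.

The idea is the following. A centred variable $G$ of variance $v$ is Gaussian exactly when $\E[Ge^{\ii sG}]=\ii sv\,\E[e^{\ii sG}]$ for all $s$. We therefore study $\langle\Psi(f_n),W(sf_n)\xi\rangle$. Both vectors depend on $n$, so weak convergence seems to be of no use. But \eqref{e:pull} replaces the first vector by a fixed one, and the Weyl operator by a weighted average $B_n$ of its translates. This average is bounded on $\xi$ by the spectral theorem, without any decay of correlations. Its commutators with the $W(g)$ are asymptotically those of a field operator, and Lemma~\ref{lem:central} then identifies it up to the centre.

\subsection{An integration by parts formula}

\begin{prop}\label{prop:stein}
Let $s\in[0,1]$ and $X_n=Z_nW(sf_n)$, where $Z_n\in\cZ$ and $\|Z_n\|\le1$. Then
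\[
\langle\Psi(f_n),X_n\xi\rangle-\ii s\,\E\big[Q(f_n)\langle X_n\rangle\big]\longrightarrow0 .
\]
\end{prop}
\begin{proof}
Fix $j\in\{1,2\}$, and put $h_n=f_n^j$, $e_n=e^j[f_n]$ and
\[
B_n=\int h_n(x)\,\tau_{-x}(X_n)\dd x\ \in\cM .
\]
By \eqref{e:spectral}, $B_n\xi=\hat h_n(\sfp)X_n\xi$ and $B_n^*\xi=\hat h_n(\sfp)X_n^*\xi$ have norm at most $\|\hat f\|_\infty$. By \eqref{e:ej}, $\|\hat e_n\|_\infty\le\|\hat f\|_\infty^2$.

Fix $g\in\cD$ and let $r_n(x)=\sigma(g,T_{-x}f_n)$. Young's inequality and \eqref{e:disperse} give
\[
\|r_n\|_2\le\|g\|_1\|f\|_2,\qquad\|r_n\|_\infty\le\|g\|_1\|f_n\|_\infty\to0 .
\]
By \eqref{e:beta}, $\beta_g(\tau_{-x}X_n)=e^{-\ii sr_n(x)}\tau_{-x}X_n$. Put
\[
m_n=h_nr_n,\qquad M_n=\int m_n(x)\,\tau_{-x}(X_n)\dd x .
\]
Then $\|M_n\|\le\|m_n\|_1\le\|g\|_1\|f\|_2^2$ and $\hat m_n(0)=\sigma(g,e_n)$. Expanding the exponential to first order, we find
\begin{equation}\label{e:comm}
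\|\beta_g(B_n)-B_n+\ii sM_n\|\le\tfrac12\|m_n\|_1\|r_n\|_\infty\longrightarrow0 .
\end{equation}

We claim that, in the weak operator topology,
\begin{equation}\label{e:claim}
M_n-\sigma(g,e_n)\langle X_n\rangle\longrightarrow0 .
\end{equation}
The sequence is bounded, so it suffices to show that each cluster point $M$ is zero. For every $g'\in\cD$,
\[
\|\beta_{g'}(M_n)-M_n\|\le\|m_n\|_1\|g'\|_1\|f_n\|_\infty\longrightarrow0 .
\]
Hence $M\in\cZ$. Moreover, $M\xi$ is a weak cluster point of the vectors
\begin{equation}\label{e:vectors}
\big(\hat m_n(\sfp)-\hat m_n(0)P_0\big)X_n\xi .
\end{equation}
These are orthogonal to $\xi$. If $\omega$ is a factor state, $M$ is a scalar, and so $M=0$.

Suppose instead that \textbf{(NR)} holds. We have $r_n=\Im v_n$, where $v_n=U_{t_n}v$ and $\hat v=\overline{\hat g}\hat f$. Thus $m_n$ is a fixed linear combination of $f_nv_n$, $f_n\overline{v_n}$ and their complex conjugates. The Fourier transforms of these two products at $p$ are
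\[
\int e^{\ii t_n(E(p-k)+E(k))}\hat f(p-k)\,\hat v(k)\dd k,\qquad
\int e^{\ii t_n(E(p+k)-E(k))}\hat f(p+k)\,\overline{\hat v(k)}\dd k .
\]
By \textbf{(NR)} and Lemma~\ref{lem:osc}, $\hat m_n(p)\to0$ for every $p\ne0$. By dominated convergence, the adjoint of $\hat m_n(\sfp)-\hat m_n(0)P_0$ tends to zero strongly. So the vectors \eqref{e:vectors} tend to zero weakly, and $M\xi=0$. Since $\xi$ is separating for $\cZ$, again $M=0$. This proves \eqref{e:claim}.

By \eqref{e:comm} and \eqref{e:claim}, Lemma~\ref{lem:central} applies with $Y_n=-\ii s\langle X_n\rangle$. Since $P\Psi(\chi_j)=0$, it yields
\[
\langle\Psi(\chi_j),B_n\xi\rangle-\ii s\big\langle\Psi(\chi_j),\langle X_n\rangle\Psi(e^j[f_n])\big\rangle\longrightarrow0 .
\]
Now sum over $j$, and use \eqref{e:pull} for the first term and \eqref{e:pullQ} for the second.
\end{proof}

\subsection{End of the proof}

Write $c_n=c(f_n)$ and $Q_n=Q(f_n)$. We have $\E[Q_n]=\|\Psi(f_n)\|^2\le C$, with $C$ independent of $n$. Fix $L>0$, and define for $s\in[0,1]$,
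\[
Z_n(s)=\mathbf 1_{\{Q_n\le L\}}\,e^{\ii(1-s)c_n-(1-s^2)Q_n/2},\qquad X_n(s)=Z_n(s)W(sf_n),
\]
\[
\varphi_n(s)=\langle\xi,X_n(s)\xi\rangle=\langle W(-sf_n)\xi,Z_n(s)\xi\rangle .
\]
The two vectors in the last expression are $C^1$ functions of $s$. For real $u\in L^2(\PP)$ and $X\in\cM$ we have $\langle\xi,Xu\rangle=\langle u,X\xi\rangle$, as one sees by approximating $u$ by elements of $\cZ$. Differentiating, we thus obtain
\[
\varphi_n'(s)=\ii\langle\Phi(f_n)\xi-c_n,X_n(s)\xi\rangle+s\big\langle Q_n\mathbf 1_{\{Q_n\le L\}},X_n(s)\xi\big\rangle .
\]
The vector $Q_n\mathbf 1_{\{Q_n\le L\}}$ is translation invariant, so $X_n(s)$ may be replaced by $\langle X_n(s)\rangle$ in the last term. Also, $\langle X_n(s)\rangle$ vanishes on the invariant event $\{Q_n>L\}$. Hence
\[
\varphi_n'(s)=\ii\langle\Psi(f_n),X_n(s)\xi\rangle+s\,\E\big[Q_n\langle X_n(s)\rangle\big].
\]
This is bounded by $\sqrt C+C$, and tends to zero for each $s$ by Proposition~\ref{prop:stein}. By dominated convergence, $\varphi_n(1)-\varphi_n(0)\to0$.

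Now $\varphi_n(1)$ differs from $\omega(W(f_n))$, and $\varphi_n(0)$ from $\E[e^{\ii c_n-Q_n/2}]$, by at most $\PP(Q_n>L)\le C/L$. Since $L$ and the sequence $(t_n)$ are arbitrary,
\begin{equation}\label{e:final}
\omega_t(W(f))-\E\big[e^{\ii c(U_tf)-Q(U_tf)/2}\big]\longrightarrow0\qquad\text{as }|t|\to\infty .
\end{equation}
For a factor state, this is the first assertion of Theorem~\ref{thm:factor}, and the second follows from Lemma~\ref{lem:Q}(ii) and (iii). Theorem~\ref{thm:general} follows from \eqref{e:final} and Lemma~\ref{lem:Q}(iii), whose hypothesis is the case $p=0$ of \textbf{(NR)}. \qed

\begin{rem}
For a factor state we only used that $(f_n)$ is bounded in $\cD_K$ and that $\|f_n\|_\infty\to0$. So $\Phi(f_n)$ is asymptotically Gaussian for every such sequence. This covers time-dependent quadratic Hamiltonians and pairing terms, whenever the evolved test functions have these two properties.
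\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:stat}]
Since $\omega$ is stationary, the formula $R_tW(f)\xi=W(U_tf)\xi$ defines unitaries which commute with $V_x$ and $P$. Conjugation by $R_t$ is an automorphism of $\cZ$ which preserves $\E$ and $\cZ_0$. Its extension to random variables sends $c(f)$ to $c(U_tf)$, and $\bar Q(f)$ to $\bar Q(U_tf)$, which equals $\bar Q(f)$ by Lemma~\ref{lem:Q}(i). So the law of $c$ is invariant under $U_t$, and likewise under $T_x$. Moreover, the law of the pair $(c(U_tf),\bar Q(f))$ does not depend on $t$. Both terms in Theorem~\ref{thm:general} are therefore constant in $t$, hence equal.

A non-trivial projection in $\cZ_0$ commuting with all $R_t$ would split $\omega$ into two distinct homogeneous stationary states. If $\omega$ is extremal, $\bar Q(f)$ is thus deterministic, and Lemma~\ref{lem:Q}(ii) gives the last assertion.
\end{proof}

\section{Stationary states built from theta series}\label{sec:theta}

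We now prove Theorems~\ref{thm:massless} and~\ref{thm:gas}. In both cases the phase $tE(k)-x\cdot k$ is a quadratic polynomial in suitable coordinates. So we first construct a non-Gaussian white noise whose law is invariant under quadratic phases.

\subsection{Random theta distributions}

We consider two cases:
\begin{enumerate}[\rm (a)]
\item $n\ge1$ is arbitrary, and $\cQ$ is the space of real quadratic forms on $\R^n$;
\item $n=4$, and $\cQ$ is the space of Hermitian forms $z^*Az$ on $\C^2=\R^4$.
\end{enumerate}

\begin{prop}\label{prop:theta}
In each case there is a random tempered distribution $\Theta$ on $\R^n$ with the following properties.
\begin{enumerate}[\rm (i)]
\item Its law is invariant under multiplication by $e^{\ii(q+\ell)}$, for $q\in\cQ$ and $\ell$ real affine.
\item $\E|\Theta(F)|^2=\|F\|_2^2$ for all $F\in\cS(\R^n)$.
\item If $G_1,\dots,G_r$ are bounded measurable functions and $q_j\in\cQ$, then
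\[
\E\prod_jG_j(e^{\ii q_j}\Theta)\longrightarrow\prod_j\E\,G_j(\Theta)\qquad\text{as }\min_{i\neq j}\|q_i-q_j\|\to\infty .
\]
\item For $r$ large enough and any $F_1,\dots,F_r$, the law of $(\Theta(F_1),\dots,\Theta(F_r))$ is carried by a Lebesgue null subset of $\C^r$.
\item In case \emph{(b)}, each $\Theta(F)$ is a bounded random variable.
\end{enumerate}
\end{prop}

We recall the Weil representation \cite{Weil}, \cite[Chapter 4]{Fol}. For $w=(y,\eta)\in\R^{2N}$, define on $L^2(\R^N)$
\[
\sfR(w)F(z)=e^{2\pi\ii\,\eta\cdot(z-y/2)}F(z-y).
\]
Each $g\in\Sp_{2N}(\R)$ has a unitary lift $\mu(g)$ in the metaplectic double cover, with $\mu(g)\sfR(w)\mu(g)^{-1}=\sfR(gw)$. For $A$ symmetric, multiplication by $e^{\pi\ii z\cdot Az}$ is a lift of $(y,\eta)\mapsto(y,\eta+Ay)$. For a closed subgroup $H$ of $\Sp_{2N}(\R)$, the operators $\zeta\,\sfR(w)\mu(g)$ with $|\zeta|=1$, $w\in\R^{2N}$ and $g\in H$ form a Lie group $\cJ_H$. It is an extension of $H\ltimes\R^{2N}$ by a circle, and it acts smoothly on $\cS(\R^N)$.

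We also use the following theorem. \emph{An ergodic probability-preserving action of a connected non-compact simple Lie group with finite centre is mixing} \cite{HM}, \emph{and is then mixing of all orders} \cite{Moz}.

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
\emph{Step 1: a homogeneous space.} Let $\theta(F)=\sum_{m\in\Z^N}F(m)$. Parseval's identity gives
\begin{equation}\label{e:zak}
\int_{\R^{2N}/\Z^{2N}}|\theta(\sfR(w)F)|^2\dd w=\|F\|_2^2 .
\end{equation}
Up to a scalar, $\theta$ is the only distribution with $\theta\circ\sfR(y,\eta)=(-1)^{y\cdot\eta}\theta$ for all $(y,\eta)\in\Z^{2N}$. These signs are preserved by the group $\Gamma(2)$ of matrices in $\Sp_{2N}(\Z)$ congruent to the identity modulo $2$. So for $g\in\Gamma(2)$ we have $\theta\circ\mu(g)=\lambda\theta$, and $|\lambda|=1$ by \eqref{e:zak}. It follows that every element of $\Gamma(2)\ltimes\Z^{2N}$ has exactly one lift $\zeta\,\sfR(w)\mu(g)$ which fixes $\theta$.

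Suppose that $\Gamma=H\cap\Gamma(2)$ is a lattice in $H$. Then these lifts of $\Gamma\ltimes\Z^{2N}$ form a lattice $\Delta$ in $\cJ_H$, which is cocompact if $\Gamma$ is. Let $\cY=\Delta\backslash\cJ_H$. For $F\in\cS(\R^N)$, the function $\upsilon\mapsto\theta(\upsilon F)$ is well defined and smooth on $\cY$. Integrating first over the fibres of $\cY\to\Gamma\backslash H$, we see from \eqref{e:zak} that its mean square for the Haar probability measure is $\|F\|_2^2$.

\smallskip

\emph{Step 2: definition of $\Theta$.} In case (a), take $N=n$ and $H=H_1=\Sp_{2n}(\R)$. Give $\cY$ the Haar probability measure, and put $\Theta_\upsilon(F)=\theta(\upsilon F)$. The group $\cJ_{H_1}$ acts transitively on $\cY$ on the right, and (ii) holds by Step 1.

In case (b), let $H_1\simeq\SU(2,2)$ be the group of complex-linear maps of $\C^2\times\C^2=\R^8$ which have determinant one and preserve the skew-Hermitian form $y^*\eta'-\eta^*y'$. The real part of this form is the standard symplectic form, so $H_1\subset\Sp_8(\R)$. Take $N=8$, and let $H$ and $g_0$ be given by Lemma~\ref{lem:lattice}. Then $\cY$ is compact. Fix $0\ne F_0\in\cS(\R^4)$ and put
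\[
\Theta_\upsilon(F)=\theta\big(\upsilon\,\mu(g_0)(F\otimes F_0)\big).
\]
Let $j\in\cJ_{H_1}$ act on $\cY$ by right multiplication by $\mu(g_0)(j\otimes1)\mu(g_0)^{-1}\in\cJ_H$. By compactness and the Banach--Steinhaus theorem, $\sup_\upsilon|\Theta_\upsilon(F)|$ is a continuous seminorm on $\cS(\R^4)$. This gives (v).

By Step 1, the Haar measure has a $\cJ_{H_1}$-ergodic component for which $\Theta$ is not almost surely zero. We use this component as our probability measure. The form $\E[\overline{\Theta(F)}\,\Theta(F')]$ is then continuous, non-zero, and invariant under modulations and translations. The first invariance forces its kernel to be $a(z)\delta(z-z')$ for a distribution $a$, and the second forces $a$ to be constant. After multiplying $\Theta$ by a constant, (ii) holds.

\smallskip

\emph{Step 3: the remaining properties.} In both cases $\cJ_{H_1}$ acts ergodically, and $\Theta_{\upsilon j}(F)=\Theta_\upsilon(jF)$. Since $\cJ_{H_1}$ contains the multiplications by $e^{\ii(q+\ell)}$, we get (i). The image of a smooth map $\cY\to\C^r$ is null when $2r>\dim\cY$, which gives (iv).

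Let $\widetilde H_1$ be the identity component of the metaplectic preimage of $H_1$. It is a non-compact simple Lie group with finite centre. It contains a lift $a$ of the map $(y,\eta)\mapsto(2y,\eta/2)$. As $l\to\infty$,
\[
a^{-l}\,\sfR(y,0)\,a^l\to1,\qquad a^l\,\sfR(0,\eta)\,a^{-l}\to1 .
\]
By Mautner's argument, an $L^2$ function fixed by $a$ is thus fixed by all $\sfR(y,0)$ and $\sfR(0,\eta)$. It is then also fixed by their commutators, which are the scalars. So a function fixed by $\widetilde H_1$ is fixed by $\cJ_{H_1}$, and is constant. Hence $\widetilde H_1$ acts ergodically, and its action is mixing of all orders. Finally, $q\mapsto e^{\ii q}$ is a proper homomorphism from $\cQ$ to $\widetilde H_1$. This gives (iii).
\end{proof}

\subsection{Construction of the states}

For Theorem~\ref{thm:massless} we use case (b) and the Hopf map
\[
\kappa:\C^2\to\R^3,\qquad\kappa(z)=\big(|z_1|^2-|z_2|^2,\ 2\Re\bar z_1z_2,\ 2\Im\bar z_1z_2\big),\qquad|\kappa(z)|=|z|^2 .
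\]
The image of $|z|^2\dd z$ under $\kappa$ is rotation invariant, and gives the ball of radius $R$ a mass proportional to $R^3$. It is therefore a multiple of $\mathrm{d}k$. So for a suitable constant $a_0$, the map $\iota\phi(z)=a_0|z|\,\phi(\kappa(z))$ is an $L^2$ isometry from $C_c^\infty(\cO)$ into $\cS(\R^4)$. It turns multiplication by $e^{\ii(t|k|-x\cdot k)}$ into multiplication by $e^{\ii q_{x,t}}$, where
\[
q_{x,t}(z)=t|z|^2-x\cdot\kappa(z).
\]
The map $(x,t)\mapsto q_{x,t}$ is a linear isomorphism from $\R^4$ onto $\cQ$.

For Theorem~\ref{thm:gas} we use case (a) with $n=d$, and $\iota\phi=(2\pi)^{-d/2}\phi$. The phase $t|k|^2-x\cdot k$ is already of the form $q+\ell$.

In both cases choose a real, non-zero $b\in C_c^\infty(\cO)$ with $b^2\le\varrho$. Put $\gamma=\gamma_{\varrho-b^2}$ and
\begin{equation}\label{e:state}
u(f)=\sqrt2\,\Re\Theta\big(\iota(b\hat f)\big),\qquad\omega(W(f))=\gamma(W(f))\,\E\big[e^{\ii u(f)}\big].
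\end{equation}
This is a state: it is given by the vector $\xi_\gamma\otimes1$ in the representation $W_\gamma(f)\otimes e^{\ii u(f)}$, whose field is $\Phi_\gamma(f)+u(f)$. By Proposition~\ref{prop:theta}(i) it is homogeneous and stationary. Invariance under constant phases, together with (ii), gives
\[
\E[u(f)]=0,\qquad\E[u(f)^2]=\int b^2|\hat f|^2\dd k .
\]
So $\omega$ has finite density, mean zero, and the two-point function of $\gamma_\varrho$.

Suppose that $\omega$ were quasi-free. Then every $u(f)$ would be Gaussian. Choose $f_1,\dots,f_r$ such that the $b\hat f_j$ are orthonormal. The vector $(\Theta(\iota(b\hat f_j)))_j$ would be a non-degenerate Gaussian vector in $\C^r$. For large $r$ this contradicts Proposition~\ref{prop:theta}(iv).

\begin{proof}[End of the proof of Theorem~\ref{thm:massless}]
The variables $u(f)$ are bounded, so all correlation functions of $\omega$ are finite. The state $\gamma$ satisfies \eqref{e:cluster}, for Weyl operators and for polynomials, by Wick's rule and the Riemann--Lebesgue lemma. For $\omega$, the left-hand side of \eqref{e:cluster} is a finite sum of terms
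\[
\gamma\big(\tau_{x_1}(A_1')\cdots\tau_{x_r}(A_r')\big)\ \E\prod_jG_j\big(e^{\ii q_{x_j,0}}\Theta\big),
\]
where the $A'_j$ are Weyl operators or polynomials and the $G_j$ are almost surely bounded. Both factors factorize in the limit, the second by Proposition~\ref{prop:theta}(iii). This proves \eqref{e:cluster}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:gas}]
By Lemma~\ref{lem:osc} for $\gamma$, and Proposition~\ref{prop:theta}(iii) for $u$, we have $\omega(W(f)W(U_tg))\to\omega(W(f))\,\omega(W(g))$ as $t\to\infty$. So in the GNS space of $\omega$, the only time-invariant vectors are the multiples of $\xi$. A stationary state $\omega'$ dominated by a multiple of $\omega$ has the form $\omega'(A)=\langle\eta,A\xi\rangle$ for a unique vector $\eta$, and this vector is time invariant. Hence $\omega'=\omega$, and $\omega$ is extremal.
\end{proof}

\appendix
\section{Two auxiliary facts}\label{app}

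\subsection{Oscillatory integrals}

\begin{lem}\label{lem:osc}
Let $\phi$ be a smooth real function on an open subset of $\widehat\X$, with non-zero gradient almost everywhere, and let $a$ be integrable on that set. Then $\int e^{\ii t\phi}a\dd k\to0$ as $|t|\to\infty$. Moreover, under \emph{\textbf{(DISP)}}, $\|U_tf\|_\infty\to0$ for every $f\in\cD$.
\end{lem}
\begin{proof}
Both statements are stable under $L^1$ approximation of the amplitude, which is $a$ or $\hat f$. For the first, we may thus take $a$ smooth and compactly supported in $\{\nabla\phi\ne0\}$, and integrate by parts. For the second, a partition of unity reduces us to a smooth amplitude supported in a ball on which $|\partial_v^2E|\ge\delta>0$, for some unit vector $v$. Apply van der Corput's lemma to the phase $tE(k)+x\cdot k$ on each line parallel to $v$. It gives the bound $C|t|^{-1/2}$, uniformly in $x$.
\end{proof}

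\subsection{A cocompact lattice}

We regard the group $H_1\subset\Sp_8(\R)$ of case (b) as a subgroup of $\Sp_{16}(\R)$, acting on the phase space of the first four variables.

\begin{lem}\label{lem:lattice}
There are a closed subgroup $H\subset\Sp_{16}(\R)$ and an element $g_0\in\Sp_{16}(\R)$ such that $g_0H_1g_0^{-1}\subset H$ and $H\cap\Gamma(2)$ is a cocompact lattice in $H$.
\end{lem}
\begin{proof}
Let $\mathbb F=\Q(\sqrt2)$, and equip $\mathbb F(\ii)^4$ with the Hermitian form
\[
h(v,v')=\bar v_1v_1'+\bar v_2v_2'-\sqrt2\,\bar v_3v_3'-\sqrt2\,\bar v_4v_4' .
\]
Its signatures at the two real places of $\mathbb F$ are $(2,2)$ and $(4,0)$. Let $\mathbf H$ be the group $\SU(h)$, regarded as an algebraic group over $\Q$. Then $H=\mathbf H(\R)=\SU(2,2)\times\SU(4)$ acts on $\mathbb F(\ii)^4\otimes_\Q\R=\C^4\oplus\C^4$. It preserves the rational symplectic form $\operatorname{Tr}_{\mathbb F/\Q}\Im h$, for which the two summands are orthogonal.

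A rational symplectic basis identifies $\mathbf H$ with a $\Q$-subgroup of $\Sp_{16}$, and $H\cap\Gamma(2)$ with an arithmetic subgroup. By \cite{BHC,MT}, an arithmetic subgroup of a semisimple $\Q$-group without non-trivial rational unipotent elements is a cocompact lattice. This applies here, because $\mathbf H(\Q)$ embeds in the compact factor $\SU(4)$.

On the first summand, the symplectic form is the real part of the skew-Hermitian form $-\ii h$. As $h$ has signature $(2,2)$ there, $-\ii h$ is equivalent over $\C$ to $y^*\eta'-\eta^*y'$. This gives a symplectic isomorphism from $\R^8$ onto the first summand which carries $H_1$ to $\SU(2,2)$. Take for $g_0$ its direct sum with any symplectic isomorphism from $\R^8$ onto the second summand.
\end{proof}

\end{document}
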